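# A note on when the scalar products in sLQC agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solvable loop quantum cosmology is used with two scalar products, the standard one of the volume representation and a Klein-Gordon one. They are known to differ and are expected to agree at large volume. We compute their difference exactly in the volume basis and derive a necessary and sufficient condition for their agreement on arbitrary sets of volumes. Large volume alone turns out to be insufficient: on symmetric states with volumes between $V$ and $\Lambda V$, the largest relative difference grows like $\frac{2}{\pi^2}\log\Lambda\,\log\log V$. The difference is bounded by the expectation value of a logarithm of the volume, with optimal coefficient one. We also determine how the volume operators of the two formulations are related.

## 1 Introduction

Solvable loop quantum cosmology (sLQC) [1] is a version of the flat isotropic model with a massless scalar field [2] in which the Hamiltonian constraint reduces to a two-dimensional Klein-Gordon equation. This suggests using the Klein-Gordon scalar product, as was done in [1]. The model also inherits a scalar product from loop quantum gravity, in which the volume eigenstates are orthogonal. The norms of the energy eigenfunctions in this standard product were computed in [3], see also [4].

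Bodendorfer [5] showed that the two products are different, and that they approach each other for large scalar field momentum $|k|$. Based on coherent states, he identified this regime with large volume. His motivation came from full theory embeddings [6, 7], where refining a state makes the volume per cell small. In the volume basis, he reported from a numerical check that the Klein-Gordon product is not diagonal. He left open whether a transformation relating the two products also relates the volume operators. Later papers use one product or the other, e.g. [8, 9], or study the domain of the volume [8, 10, 11]. We are not aware of a comparison going beyond [5].

In this note, we will determine exactly when the two products agree. We first obtain the Klein-Gordon kernel in the volume basis, equation (2.8), and bound it from both sides for all volumes. This leads to the main result (4.3), which gives the largest relative difference on any set of volumes up to absolute constants. It also decides which functions of the volume control the difference. Sharp constants follow in section 5, where we find that agreement at large $|k|$ does not extend to large volume in general. The question about the volume operator is answered in section 6.

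## 2 The Klein-Gordon product in the volume representation

We use the units and variables of [5]. A wave function on the lattice $v\in2\mathbb Z$ is written as $\psi(b)=\sum_v\tilde\psi(v)e^{-ivb}$ with $b\in(0,\pi)$. In terms of $x=\log\tan(b/2)$, evolution in the scalar field $\phi$ is generated by $H=|i\partial_x|$. The two products are

$$\langle\psi|\psi'\rangle=\sum_{v}\overline{\tilde\psi(v)}\,|v|\,\tilde\psi'(v),\tag{2.1}$$

$$\langle\psi|\psi'\rangle_{\rm ACS}=\frac1\pi\int dx\,\overline{\psi}\,|i\partial_x|\,\psi'=\sum_{v,v'}\overline{\tilde\psi(v)}\,K(v,v')\,\tilde\psi'(v').\tag{2.2}$$

Neither depends on $\tilde\psi(0)$. Unless stated otherwise, $\tilde\psi$ has finite support. Then $\psi(x)$ tends exponentially fast to the same constant at both ends, and Plancherel's theorem gives

$$\langle\psi|\psi'\rangle_{\rm ACS}=\frac1{2\pi^2}\int_{-\infty}^\infty\frac{dk}{|k|}\,\overline{\psi^\sharp(k)}\,\psi'^{\sharp}(k),\qquad \psi^\sharp(k):=\int dx\,e^{ikx}\partial_x\psi.\tag{2.3}$$

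For integers $n\geq1$, we introduce

$$F_n(y)=\tanh^{2n}(y/2),\qquad p_n=F_n',\qquad s_n(k)=\int_0^\infty dy\,p_n(y)\sin(ky).\tag{2.4}$$

The volume eigenfunctions are $e^{\mp2inb}=F_n(x\pm i\pi/2)$. The function $p_n$ is odd, holomorphic for $|\mathrm{Im}\,y|<\pi$, and decays exponentially as $\mathrm{Re}\,y\to\pm\infty$. Shifting the contour¹ to real $y$ therefore yields $(e^{\mp2inb})^\sharp=2i\,e^{\pm\pi k/2}s_n(k)$. It follows that $K(-v,-v')=K(v,v')$ and

$$K(2n,2m)=\frac4{\pi^2}\int_0^\infty\frac{dk}k\cosh(\pi k)\,s_ns_m,\qquad K(2n,-2m)=\frac4{\pi^2}\int_0^\infty\frac{dk}k\,s_ns_m.\tag{2.5}$$

If the modulus is removed from (2.2), the integral can be transformed back to $b$ and gives $2n\delta_{nm}$ on these eigenfunctions. In (2.3), this amounts to replacing $|k|$ by $k$, so that

$$2n\,\delta_{nm}=\frac4{\pi^2}\int_0^\infty\frac{dk}k\sinh(\pi k)\,s_ns_m.\tag{2.6}$$

We subtract (2.6) from the first equation in (2.5) and use

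$$\int_0^\infty\frac{dk}k\,e^{-\eta k}\sin(ky)\sin(ky')=\frac14\log\frac{\eta^2+(y+y')^2}{\eta^2+(y-y')^2}.\tag{2.7}$$

For $\eta>0$, the $k$- and $y$-integrals may be exchanged. The case $\eta=0$ follows as a limit, by dominated convergence in $k$ and monotone convergence in $y,y'$.

On $y>0$, $p_n$ is a probability density. Let $Y,Y'$ be independent random variables with densities $p_n,p_m$, where $|v|=2n$ and $|v'|=2m$. We arrive at

$$\boxed{K(v,v')=|v|\,\delta_{vv'}+\frac1{\pi^2}\,\mathbb E\log\frac{\eta^2+(Y+Y')^2}{\eta^2+(Y-Y')^2}},\qquad\eta=\begin{cases}\pi&vv'>0,\\0&vv'<0.\end{cases}\tag{2.8}$$

In particular, no two states of non-zero volume are orthogonal in the Klein-Gordon product.

Symmetric and antisymmetric wave functions² are orthogonal in both products, so we treat them separately. We write

$$\tilde\psi(2n)=\pm\tilde\psi(-2n)=\frac{\chi_n}{2\sqrt n},$$

so that $\langle\psi|\psi\rangle=\sum_n|\chi_n|^2$. By (2.8), the difference of the squared norms is

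$$\Delta_\pm(\chi):=\langle\psi|\psi\rangle_{\rm ACS}-\langle\psi|\psi\rangle=\pm\sum_{n,m}\overline{\chi_n}\,\frac{G_\pm(n,m)}{\sqrt{nm}}\,\chi_m,\tag{2.9}$$

$$G_\pm(n,m)=\frac1{\pi^2}\,\mathbb E\int_{|Y-Y'|}^{Y+Y'}dr\,\kappa_\pm(r),\qquad\kappa_\pm(r)=\frac1r\pm\frac r{\pi^2+r^2}.\tag{2.10}$$

Note that $G_+>G_->0$.

For later use, we also record the $k$-representation. By (2.6), the functions

$$a_n(k)=\frac1\pi\sqrt{\frac{2\sinh\pi k}{nk}}\;s_n(k)$$

are orthonormal in $L^2(\mathbb R_+,dk)$. With $a=\sum_n\chi_na_n$, equation (2.5) becomes

$$\langle\psi|\psi\rangle_{\rm ACS}=\int_0^\infty dk\,W_\pm|a|^2,\qquad W_+=\coth\frac{\pi k}2,\qquad W_-=\tanh\frac{\pi k}2.\tag{2.11}$$

This is the result of [5], written in the two parity sectors. It shows that $\pm\Delta_\pm\ge0$.

¹ A related contour integral is used in [3] to compute the energy eigenfunctions.

² Symmetric states are the ones considered in [5]. The wave functions of [1] are antisymmetric, because they are rescaled with the signed volume.

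## 3 Size of the kernel

From now on, $c$ and $C$ denote absolute positive constants, and $A\asymp B$ means $cB\le A\le CB$.

The density $p_n$ is concentrated around $t_n:=\log(4n)$. To see this, let $u=e^{-y}$, $w=4nu=e^{t_n-y}$ and $\tau=\tanh(y/2)$. Then

$$p_n(y)=n\tau^{2n-1}(1-\tau^2)=\frac{w\,\tau^{2n-1}}{(1+u)^2},\qquad1-2u\le\tau\le e^{-2u}.\tag{3.1}$$

The upper bound on $\tau$ gives $p_n\le we^{-w/2}$. For $y\geq t_n$, we have $u\le1/(4n)$ and hence $\tau^{2n-1}\ge1/e$. Consequently,

$$p_n(y)\le3e^{-|y-t_n|}\quad(y>0),\qquad p_n(y)\ge\tfrac15e^{-(y-t_n)}\quad(y\ge t_n).\tag{3.2}$$

By convolution, the densities of $Y\pm Y'-(t_n\pm t_m)$ at a point $z$ are at most $Ce^{-|z|/2}$.

We now set

$$\alpha=1+|t_n-t_m|,\qquad\beta=t_n+t_m>\alpha+1,$$

and write (2.10) as

$$\pi^2G_\pm=\int_0^\infty dr\,\kappa_\pm(r)P(r),\qquad P(r)=\mathrm{Prob}\big(|Y-Y'|<r<Y+Y'\big).$$

The bounds on the densities imply

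$$\begin{aligned}P(r)&\le C\min(1,r)\,e^{-(\alpha-r)/2}&&r\le\alpha,\\1-P(r)&\le C\big(e^{-(r-\alpha)/2}+e^{-(\beta-r)/2}\big)&&\alpha\le r\le\beta,\\P(r)&\le Ce^{-(r-\beta)/2}&&r\ge\beta.\end{aligned}\tag{3.3}$$

Moreover, $P\ge c$ on $[\alpha,\beta]$. Indeed, it suffices that $Y-t_n$ and $Y'-t_m$ both lie in $(0,\frac12)$, and by (3.2) this has probability at least $c$.

We have $\kappa_+\asymp1/r$ and $\kappa_-\asymp1/(r(1+r)^2)$. The regions $r<\alpha$ and $r>\beta$ thus contribute at most $C\kappa_\pm(\alpha)$, which is at most $C\int_\alpha^{\alpha+1}\kappa_\pm\,dr$. Hence $G_\pm\asymp\int_\alpha^\beta\kappa_\pm\,dr$. For all $n,m\geq 1$, we obtain

$$G_+(n,m)\asymp\log\frac\beta\alpha,\qquad G_-(n,m)\asymp\frac1{\alpha^2}-\frac1{\beta^2}.\tag{3.4}$$

Using also the second line of (3.3) and $\kappa_+=2/r-\kappa_-$, we find more precisely

$$G_+(n,m)=\frac2{\pi^2}\log\frac\beta\alpha+O(1/\alpha),\tag{3.5}$$

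uniformly in $n$ and $m$.

We finally need $G_-$ near the diagonal. Performing the integral in (2.10) gives

$$G_-=\mathbb E\,[g(Y-Y')-g(Y+Y')],\qquad g(z)=\frac1{2\pi^2}\log\Big(1+\frac{\pi^2}{z^2}\Big).$$

The function $g$ is integrable, with Fourier transform $(1-e^{-\pi|k|})/(\pi|k|)$. Let $n,m\to\infty$ with $n/m\to1$. The term $\mathbb E\,g(Y+Y')$ then tends to zero. By (3.1), the density of $Y-t_n$ tends to $e^{-z}\exp(-e^{-z})$. The limiting density of $Y-Y'$ therefore has Fourier transform $|\Gamma(1+ik)|^2=\pi k/\sinh\pi k$. Dominated convergence and Parseval's identity give

$$G_-(n,m)\to\frac1\pi\int_0^\infty dk\,\frac{1-e^{-\pi k}}{\sinh\pi k}=\frac{2\log2}{\pi^2}.\tag{3.6}$$

## 4 A criterion for agreement

Given weights $f_n\in(0,\infty]$, let $\delta_\pm(f)\in[0,\infty]$ be the smallest constant such that

$$|\Delta_\pm(\chi)|\le\delta_\pm(f)\sum_nf_n|\chi_n|^2\tag{4.1}$$

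for all finitely supported $\chi$ that vanish where $f_n=\infty$. If $f=1$ on a set $S\subset\mathbb N$ and $f=\infty$ elsewhere, we write $\delta_\pm(S)$. This is the largest relative difference of the two products on states supported at $|v|\in2S$.

We associate with $f$ a measure on the logarithmic volume axis,

$$\mu=\sum_n\frac{1}{nf_n}\,\delta_{t_n}.\tag{4.2}$$

Let $\mathcal D$ be the family of dyadic intervals $[2^il,2^i(l+1))$ with integers $i\ge0$ and $l\ge1$. We will show that, for every $f$,

$$\boxed{\delta_-(f)\asymp\sup_{J\in\mathcal D,\ |J|=1}\mu(J),\qquad\delta_+(f)\asymp\mathcal C(\mu):=\sup_{J_0\in\mathcal D}\frac1{\mu(J_0)}\sum_{J\in\mathcal D,\ J\subseteq J_0}\mu(J)^2}\tag{4.3}$$

where intervals of measure zero are omitted. Thus, the two products agree asymptotically on a sequence of sets of volumes if and only if the corresponding right hand side tends to zero.

Substituting $\chi_n=\xi(t_n)/(\sqrt n f_n)$ shows that $\delta_\pm(f)$ is the norm of the kernel $G_\pm$ on $L^2(\mu)$. As the kernel is positive, it is enough to consider $\xi\ge0$.

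In the antisymmetric sector, $G_-\le C/\alpha^2$. Every row integral $\int G_-\,d\mu$ is therefore at most $C\sup_{|J|=1}\mu(J)$, and Schur's test gives the upper bound. If $t_n$ and $t_m$ lie in the same unit interval $J$, then $\alpha<2$, and (3.4) gives $G_-\ge c$. Choosing $\xi=1_J$ yields the lower bound.

In the symmetric sector, (3.4) allows us to replace $G_+$ by

$$\gamma(t,t')=\log\frac\beta\alpha=\log\frac{t+t'}{1+|t-t'|}.$$

With $\Xi(J)=\int_J\xi\,d\mu$, we first establish

$$\iint\gamma(t,t')\,\xi(t)\xi(t')\,d\mu\,d\mu\asymp\sum_{J\in\mathcal D}\Xi(J)^2.\tag{4.4}$$

The maximal elements of $\mathcal D$ are the intervals $B_j=[2^j,2^{j+1})$, $j\geq0$. Two points $t,t'$ can lie in a common $J\in\mathcal D$ only if they lie in the same $B_j$. In that case, $\beta\ge2^{j+1}$ and $\beta/\alpha\ge3/2$. The length $2^i$ of a common interval satisfies $\alpha/2<2^i\le2^j$. Hence there are at most $1+\log_2(\beta/\alpha)\le C\gamma$ common intervals. This bounds the right hand side of (4.4) by a multiple of the left.

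For the converse, let $t\in B_j$ and $t'\in B_{j'}$ with $j\le j'$. If $j'\ge j+2$, then $\gamma\le4t/t'\le8\cdot2^{j-j'}$. If $j'\le j+1$, then $\beta<6\cdot2^j$. In both cases,

$$\gamma(t,t')\le8\cdot2^{-|j-j'|}+\#\{i:\ 0\le i\le j,\ 2^i\ge\alpha\}.\tag{4.5}$$

The first term contributes at most $24\sum_j\Xi(B_j)^2$. For each $i$ counted in the second term, $t$ and $t'$ lie in equal or adjacent intervals of $\mathcal D$ of length $2^i$. This term therefore contributes at most $3\sum_J\Xi(J)^2$, which completes the proof of (4.4).

It remains to apply the dyadic Carleson embedding theorem,³ whose short proof we recall. Let $M\xi$ be the maximal function of the means $\Xi(J)/\mu(J)$ over $J\in\mathcal D$. The intervals with mean above $\lambda$ are contained in disjoint maximal ones. The sum of $\mu(J)^2$ over them is thus at most $\mathcal C(\mu)\,\mu(M\xi>\lambda)$. Integrating against $2\lambda\,d\lambda$ and using Doob's inequality gives

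$$\sum_{J\in\mathcal D}\Xi(J)^2\le\mathcal C(\mu)\,\|M\xi\|^2_{L^2(\mu)}\le4\,\mathcal C(\mu)\,\|\xi\|^2_{L^2(\mu)}.\tag{4.6}$$

The choices $\xi=1_{J_0}$ show that no constant below $\mathcal C(\mu)$ can replace $4\,\mathcal C(\mu)$. This proves (4.3).

³ A tree condition of the same form characterises the Carleson measures of the Dirichlet space. See [12], which also uses a maximal function argument.

## 5 Large volume and coarse graining

Let $\Lambda>1$ be fixed, let $S$ be any set with $V\le2n\le\Lambda V$ for all $n\in S$, and define $\ell(S)=\sum_{n\in S}1/n$. By (3.5), $G_+=\frac2{\pi^2}\log\log V+O_\Lambda(1)$ on $S\times S$. A constant kernel has norm equal to that constant times the total mass. Hence, as $V\to\infty$,

$$\delta_+(S)=\frac2{\pi^2}\,\ell(S)\,\big(\log\log V+O_\Lambda(1)\big).\tag{5.1}$$

If instead the relative width of $S$ tends to zero, (3.6) gives in the same way

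$$\delta_-(S)=\Big(\frac{2\log2}{\pi^2}+o(1)\Big)\,\ell(S).\tag{5.2}$$

For the full window $V\le|v|\le\Lambda V$, we have $\ell\to\log\Lambda$. Equations (5.1) and (4.3) then give

$$\delta_+\sim\frac2{\pi^2}\log\Lambda\,\log\log V,\qquad\delta_-\asymp\min(1,\log\Lambda)\qquad(V\to\infty).\tag{5.3}$$

The discrepancy thus diverges at large volume in the symmetric sector, and it stays bounded away from zero in the antisymmetric one. The states $\chi_n=n^{-1/2}$, $n\in S$, realise the divergence.

More generally, consider windows $V\le|v|\le V+D$ with $D\ge2$ and $V\to\infty$. By (4.3) and $\delta_+\ge\delta_-$, agreement in either sector requires $D/V\to0$. Equations (5.1) and (5.2) then show that

$$\delta_-\to0\iff\frac DV\to0,\qquad\delta_+\to0\iff\frac DV\log\log V\to0.\tag{5.4}$$

This is consistent with the large $|k|$ limit of [5]. By (2.11), states supported at $k\ge k_0$ have a relative difference of at most $2/(e^{\pi k_0}-1)$. Classically, however, $|k|=|v\sin b|$, which can be small at any volume. A universe that bounces at Planck size keeps its small $|k|$ while it expands.

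We now ask which function of the volume bounds $\Delta_+$ for all states. For $f_n=t_n^q$, one has $\mu(J)\asymp|J|\,2^{-jq}$ on $B_j$, with constants depending on $q$. By (4.3), a bound exists if and only if $q\ge1$. In the borderline case, we can find the optimal coefficient:

$$\boxed{0\le\Delta_+(\chi)\le\sum_nh_n|\chi_n|^2},\qquad h_n=2\sum_{l=1}^n\frac1{2l-1}=\log(4n)+O(1).\tag{5.5}$$

To prove this, let $\rho=\sum_n|\chi_n|\,n^{-1/2}p_n$ and $L(y,y')=\log\big|\frac{y+y'}{y-y'}\big|$. We use $\kappa_+\le2/r$, together with

$$\int_0^\infty\frac{dy'}{y'}L(y,y')=\frac{\pi^2}2,\qquad2\rho(y)\rho(y')\le\rho(y)^2\frac y{y'}+\rho(y')^2\frac{y'}y.$$

This gives⁴

$$\Delta_+\le\frac2{\pi^2}\iint dy\,dy'\,L(y,y')\,\rho(y)\rho(y')\le\int_0^\infty dy\,y\,\rho(y)^2.\tag{5.6}$$

By (3.1), $\sum_np_n/n=\tau\le1$, so the Cauchy-Schwarz inequality gives $\rho^2\le\sum_n|\chi_n|^2p_n$. Finally,

$$\int_0^\infty dy\,y\,p_n=\int_0^\infty dy\,(1-F_n)=2\int_0^1d\tau\,\frac{1-\tau^{2n}}{1-\tau^2}=h_n,$$

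and (5.5) follows.

The coefficient one in (5.5) cannot be lowered, even if all volumes below an arbitrary bound are excluded. Take $\chi_n=1/(\sqrt n\,t_n)$ for $A\le t_n\le RA$, and zero otherwise. As $A\to\infty$ at fixed $R$, we have $\sum_nh_n|\chi_n|^2\to\log R$. If $t_n/A\to s$ and $t_m/A\to s'\ne s$, then (3.5) shows that $G_+\to\frac2{\pi^2}L(s,s')$. By Fatou's lemma,

$$\liminf_{A\to\infty}\Delta_+\ge\frac2{\pi^2}\int_1^R\!\!\int_1^R\frac{ds\,ds'}{ss'}\,L(s,s')=\log R+O(1).\tag{5.7}$$

Letting $R\to\infty$ proves optimality.

These results carry over to the $N$-cell states of [6, 7], if each scalar product is extended as a tensor product. For cells supported on a finite set $S$, the Gram matrix is an $N$-th tensor power. The largest relative differences are therefore exactly $(1+\delta_+(S))^N-1$ and $1-(1-\delta_-(S))^N$, and both are attained on products of identical cells. Agreement is thus equivalent to $N\delta_\pm(S)\to0$.

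As an example, let every cell be a volume eigenstate with $|v|=V/N\to\infty$, where $V$ is now the total volume. By (5.1) and (5.2),

$$\log\frac{\langle\Psi|\Psi\rangle_{\rm ACS}}{\langle\Psi|\Psi\rangle}\sim\begin{cases}\ \ \dfrac4{\pi^2}\dfrac{N^2}V\log\log\dfrac VN&\text{symmetric cells},\\[2mm]-\dfrac{4\log2}{\pi^2}\dfrac{N^2}V&\text{antisymmetric cells}.\end{cases}\tag{5.8}$$

Under refinement, the two norms hence separate at $N\asymp\sqrt{V/\log\log V}$ and $N\asymp\sqrt V$, respectively. At this point, the cells are still far larger than the Planck volume.

⁴ The second step in (5.6) is the s-wave case of Kato's inequality, see [13].

## 6 The volume operator

It was proposed in [5] to transform the wave functions such that the Klein-Gordon product turns into the standard one, and to compare the resulting volume operator with that of [1]. By (2.11), such a transformation is $\psi\mapsto W_\pm(H)^{-1/2}\psi$. Up to a constant, the right-moving part of the transformed state is $\int_0^\infty dk\,k^{-1/2}a(k)e^{-ikx}$ with $a=\sum_n\chi_na_n$. The left-moving part is fixed by parity.

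We first make the $a_n$ explicit. Define polynomials $I(k,n)$ by the expansion $\cos(ky)=\sum_{n\ge0}I(k,n)F_n(y)$ around $y=0$. These are the eigenfunctions found in [3]. Since

$$F_n''=\tfrac n2\big[(2n-1)F_{n-1}-4nF_n+(2n+1)F_{n+1}\big],$$

both $z_n=s_n(k)$ and $z_n=nI(k,n)$ solve

$$-k^2z_n=\tfrac n2\big[(2n-1)z_{n-1}-4nz_n+(2n+1)z_{n+1}\big],\qquad z_0=0.\tag{6.1}$$

Comparing $s_1=2\pi k^2/\sinh\pi k$ with $I(k,1)=-2k^2$ gives

$$a_n(k)=-\sqrt{2n}\,\frac{I(k,n)}{\sqrt{k\sinh\pi k}}.\tag{6.2}$$

Here, $I(k,n)/k^2$ is a polynomial of degree $n-1$ in $k^2$. The weight $k^3/\sinh\pi k$ decays exponentially, so the $a_n$ are complete in $L^2(\mathbb R_+)$. The transformation therefore extends to a unitary map between the two Hilbert spaces.

The volume of [1] is built from $\cosh(x)\,i\partial_x$, projected onto left- and rightmovers. If multiplication by $e^{\pm x}$ is read as an imaginary shift of $k$, it acts on $a$ as

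$$(\mathcal Va)(k)=\frac{\sqrt k}2\Big[\sqrt{k+i}\;a(k+i)+\sqrt{k-i}\;a(k-i)\Big].\tag{6.3}$$

This expression makes sense on the $a_n$, which are holomorphic for $\mathrm{Re}\,k>0$.

Applying $\sinh(y)\partial_y$ to the expansion of $\cos(ky)$ and using $\sinh(y)F_n'=2nF_n$ gives⁵

$$\frac k{2i}\big[I(k+i,n)-I(k-i,n)\big]=2n\,I(k,n).$$

Continuation from $k>0$ yields $\sqrt{\sinh\pi(k\pm i)}=\pm i\sqrt{\sinh\pi k}$. Inserting (6.2) into (6.3), we obtain

$$\mathcal Va_n=2n\,a_n.\tag{6.4}$$

On the span of the volume eigenstates, the transformed standard operator $|\hat v|$ is thus given by the expression of [1], without any correction at small $k$. The expression alone does not fix the spectrum, however. The normalisable function $\sqrt{k/\sinh\pi k}$ also solves $\mathcal Va=\lambda a$, with $\lambda=1$.

The answer changes if the projections are taken literally. The volume of [1] is then defined by the quadratic form

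$$q(\psi)=\frac1\pi\int dx\,\cosh(x)\big(|\partial_x\psi_R|^2+|\partial_x\psi_L|^2\big).\tag{6.5}$$

If $q(\psi)<\infty$, the Fourier transforms of $\partial_x\psi_R$ and $\partial_x\psi_L$ are holomorphic for $|\mathrm{Im}\,k|<\frac12$. Each of them vanishes on a half-line, and hence identically. So $q$ is infinite on every non-zero state, and no unitary map can carry $|\hat v|$ into (6.5).⁶

⁵ Such equations in the imaginary direction are classical for hypergeometric orthogonal polynomials, see [14].

⁶ The difficulty of finding states with finite volume was pointed out in [8]. The analyticity argument is of the kind used in [10] for the evolution of the volume, whose scope is discussed in [11]. Here, it applies at a single instant.

## 7 Conclusion

We have turned the observation of [5] that the two scalar products of sLQC differ into a necessary and sufficient condition for their agreement. The essential step was the positive kernel (2.8), after which standard tools of harmonic analysis give (4.3). To our knowledge, this kernel, the criterion, and the sharp estimates of section 5 are new. Our analysis is restricted to the sLQC factor ordering and the lattice $2\mathbb Z$, and we have not optimised the absolute constants in (4.3).

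For full theory embeddings, the two products cannot be exchanged merely because the cells are large. What is needed is $N\delta_\pm\to0$, which fails for volume windows of fixed relative width even in a single cell. The volume operator gives a further reason to prefer the standard product: through (6.4), it supplies the expression of [1] with a dense domain and the expected spectrum.

## References

[1] A. Ashtekar, A. Corichi, and P. Singh, "Robustness of key features of loop quantum cosmology," Phys. Rev. D **77** (2008) 024046, arXiv:0710.3565.

[2] A. Ashtekar, T. Pawłowski, and P. Singh, "Quantum nature of the big bang: Improved dynamics," Phys. Rev. D **74** (2006) 084003.

[3] A. Ashtekar, M. Campiglia, and A. Henderson, "Casting loop quantum cosmology in the spin foam paradigm," Class. Quantum Grav. **27** (2010) 135020, arXiv:1001.5147.

[4] D. A. Craig, "Dynamical eigenfunctions and critical density in loop quantum cosmology," Class. Quantum Grav. **30** (2013) 035010.

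[5] N. Bodendorfer, "A note on the scalar products in sLQC," arXiv:1810.12087.

[6] N. Bodendorfer, "An embedding of loop quantum cosmology in (b,v) variables into a full theory context," Class. Quantum Grav. **33** (2016) 125014, arXiv:1512.00713.

[7] N. Bodendorfer, "State refinements and coarse graining in a full theory embedding of loop quantum cosmology," arXiv:1607.06227.

[8] M. Martín-Benito and R. B. Neves, "Solvable loop quantum cosmology: domain of the volume observable and semiclassical states," Phys. Rev. D **99** (2019) 043525, arXiv:1901.05091.

[9] M. Kowalczyk and T. Pawłowski, "Regularizations and quantum dynamics in loop quantum cosmology," Phys. Rev. D **108** (2023) 086010, arXiv:2212.12527.

[10] W. Kamiński, "The volume operator in loop quantum cosmology," arXiv:1906.07554.

[11] B. Elizaga Navascués, "On the evolution of the volume in Loop Quantum Cosmology," arXiv:2311.18066.

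[12] N. Arcozzi, R. Rochberg, and E. Sawyer, "The characterization of the Carleson measures for analytic Besov spaces: a simple proof," arXiv:0706.1936.

[13] I. W. Herbst, "Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$," Commun. Math. Phys. **53** (1977) 285.

[14] Yu. A. Neretin, "Difference Sturm-Liouville problems in the imaginary direction," arXiv:1104.1936.
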